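\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Hypergraphs accumulate infinitely often: a short proof]{A short proof that hypergraphs accumulate infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon and Sch\"ulke proved that, for each $k\ge3$, the Tur\'an densities of single $k$-uniform hypergraphs have infinitely many accumulation points in $[0,1)$. We give a short proof of the strong form of their theorem, using only basic facts about Lagrangians.
\end{abstract}

\maketitle

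\section{Introduction}

A \emph{$k$-graph} $H$ has a finite non-empty vertex set $V(H)$ and a set $E(H)$ of $k$-element subsets of $V(H)$, its edges. For a family $\mathcal F$ of $k$-graphs, write $\ex(n,\mathcal F)$ for the largest size of an $n$-vertex $k$-graph having no member of $\mathcal F$ as a subgraph. The ratio $\ex(n,\mathcal F)/\binom nk$ is non-increasing in $n$~\cite{KNS}, and its limit $\pi(\mathcal F)$ is the \emph{Tur\'an density} of $\mathcal F$. We write $\pi(F)$ for $\pi(\{F\})$ and study the set
\[
\Pi^{(k)}=\{\pi(F):F\text{ is a $k$-graph}\}.
\]

The Erd\H{o}s--Stone--Simonovits theorem~\cite{ESi,ESt} gives $\Pi^{(2)}=\{0,1/2,2/3,\dots\}$, a set that accumulates only at $1$. For $k\ge3$, the Tur\'an densities of families behave very differently. They are not well-ordered, by a theorem of Frankl and R\"odl~\cite{FR}, Pikhurko~\cite{P} showed that there are continuum many of them, and Liu and Pikhurko~\cite{LP} showed that they fill an interval. Single $k$-graphs are harder to control. Conlon and Sch\"ulke found one accumulation point of $\Pi^{(k)}$ below $1$ in~\cite{CS1}, and then proved the following in~\cite{CS2}.

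\begin{theorem}\label{thm:main}
If $k\ge3$, then infinitely many points of $[0,1)$ are accumulation points of~$\Pi^{(k)}$.
\end{theorem}

They deduced this from a stronger statement, which also approximates each of these points from above.

\begin{theorem}\label{thm:extended}
Let $k\ge3$. For infinitely many $\alpha\in[0,1)$, one can find sequences $(F_i)_{i\in\N}$ and $(G_i)_{i\in\N}$ of $k$-graphs such that
\begin{enumerate}
\item[I.] $\pi(F_i)<\alpha$ for every $i$, and $\pi(F_i)\to\alpha$;
\item[II.] $\pi(G_i)\ge\alpha$ for every $i$, and $\pi(G_i)\to\alpha$.
\end{enumerate}
Moreover, $\pi(\{G_i:i\in\N\})=\alpha$.
\end{theorem}

The proof in~\cite{CS2} attaches a $k$-graph called a ladder to each pair in a fixed set of vertices. Starting from Mubayi's theorem on expanded cliques~\cite{M}, it lengthens the ladders one at a time to obtain Part~I, and closes them into so-called zycles to obtain Part~II. Ai, Ding, Liu and Yang~\cite{ADLY} gave a second proof of Theorem~\ref{thm:main}, within a more general study of degree Tur\'an densities. By determining the densities of their tree suspensions, they find an explicit map from $\Pi^{(k)}$ to itself, which they apply repeatedly to the accumulation point from~\cite{CS1}.

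Our proof of Theorem~\ref{thm:extended} needs neither a known accumulation point nor the value of any non-zero Tur\'an density. For Part~I, we apply one operation over and over to a single edge, and Lemma~\ref{lem:step} shows that the density rises every time. Part~II turns out to be a formal consequence of Part~I.

The idea of using one strict inequality to locate a large sparse set, and then planting a $k$-partite $k$-graph in that set to get the next, is due to Conlon and Sch\"ulke~\cite{CS1,CS2}. Our operation is designed so that this set is just one heavy vertex in a weighted $k$-graph, and so that the first inequality is immediate. Covering pairs by new edges in order to keep their images distinct is a standard device; see~\cite{S,M}. For Part~II we take the product of all dense $k$-graphs of a fixed order. A product of this kind is also used by Xiao and Yang~\cite{XY}, to realise prescribed densities.

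\section{Preliminaries}

We write $F\to H$ if there is a \emph{homomorphism} from $F$ to $H$, that is, a map $V(F)\to V(H)$ under which the image of every edge is an edge. The \emph{degree} of a set of vertices is the number of edges containing it, and $H$ \emph{covers pairs} if every pair of its vertices has positive degree.

A \emph{weighting} of $H$ is a probability distribution $x$ on $V(H)$. Put $x_e=\prod_{u\in e}x_u$ for $e\subseteq V(H)$, and let
\[
\lambda(H,x)=k!\sum_{f\in E(H)}x_f .
\]
This is the probability that $k$ independent samples from $x$ form an edge. The \emph{Lagrangian} of $H$ is $\lambda(H)=\max_x\lambda(H,x)$, and a weighting attaining the maximum is \emph{optimal}. For the complete $k$-graph $K_t$ on $t\ge k$ vertices, the uniform weighting gives
\[
\lambda(K_t)\ge c_t:=\frac{k!}{t^k}\binom tk,\qquad\text{where $c_t>0$ and $c_t\to1$ as $t\to\infty$.}
\]

The only result we quote is a standard consequence of supersaturation~\cite[Section~2]{K}: for every $k$-graph $F$ with an edge, there are $n$-vertex $k$-graphs $H$ with $F\not\to H$ and $(\pi(F)-o(1))\binom nk$ edges. We use it in the following well-known form (see~\cite{FR,S} and~\cite[Section~3]{K}), whose proof we recall.

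\begin{lemma}\label{lem:lag}
If $F$ is a $k$-graph with an edge, then $\pi(F)=\sup\{\lambda(H):F\not\to H\}$. The supremum is unchanged if $H$ is required to cover pairs.
\end{lemma}

\begin{proof}
Let $F\not\to H$ and let $x$ be optimal for $H$. Replace each vertex $u$ by $\lfloor x_un\rfloor$ copies and each edge by the corresponding complete $k$-partite $k$-graph. These \emph{blow-ups} map to $H$, so they do not contain $F$, and their densities tend to $\lambda(H)$. Hence $\pi(F)\ge\lambda(H)$. The reverse inequality follows by weighting the $k$-graphs in the quoted result uniformly.

For the last claim, take an optimal $x$ of minimal support and delete the vertices of weight zero. If two remaining vertices lay in no remaining edge together, then $\lambda(H,x)$ would change linearly as we moved weight between them. We could then move all their weight to one of them without loss, contrary to minimality.
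\end{proof}

In particular, $\lambda(H)>\pi(F)$ implies $F\to H$, and $F\to F'$ implies $\pi(F)\le\pi(F')$.

\section{Proof of Theorem~\ref{thm:extended}}

Fix $k\ge3$ and an integer $s\ge2$. Given a $k$-graph $F$, we form $F^+\supseteq F$ by doing the following for each $(k-1)$-set $e$ that lies in an edge of $F$.
\begin{itemize}
\item Add $s$ new vertices $z_1,\dots,z_s$ and the edges $e\cup\{z_1\},\dots,e\cup\{z_s\}$.
\item For all $1\le a<b\le s$, add an edge made of $z_a$, $z_b$ and $k-2$ further new vertices.
\end{itemize}
Given a $k$-graph $H$, we form $H^-$ by simultaneously deleting all edges that contain a $(k-1)$-set of degree less than $s$ in $H$. These two operations are closely linked.

\begin{observation}\label{obs}
If $F^+\to H$, then $F\to H^-$. If $H$ covers pairs, the converse holds too.
\end{observation}

\begin{proof}
Let $e$ be a $(k-1)$-subset of an edge of $F$. A homomorphism $\varphi\colon F^+\to H$ is injective on the vertices $z_1,\dots,z_s$ attached to $e$, as any two of them share an edge. So $\varphi(e)$ has degree at least $s$, and therefore $\varphi$ maps $F$ into $H^-$.

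Conversely, given $\varphi\colon F\to H^-$, we can send $z_1,\dots,z_s$ to distinct vertices that each form an edge of $H$ with $\varphi(e)$. If $H$ covers pairs, the images of $z_a$ and $z_b$ lie in an edge of $H$, and we send the $k-2$ further vertices to the rest of that edge.
\end{proof}

In Part~I, we show that iterating $F\mapsto F^+$ gives a sequence of densities increasing strictly to some $\alpha_s<1$, where $\alpha_s\to1$ as $s\to\infty$. In Part~II, we approximate $\alpha_s$ from above.

\subsection{Part I}

The main step is the following lemma, in which $F^{++}$ stands for $(F^+)^+$.

\begin{lemma}\label{lem:step}
Let $F$ be a $k$-graph with an edge. If $\pi(F)<\pi(F^+)$, then $\pi(F^+)<\pi(F^{++})$.
\end{lemma}

\begin{proof}
Let $H$ cover pairs and satisfy $F^+\not\to H$. Take an optimal weighting $x$ of $H$ and a vertex $v$ of largest weight.

We first bound $x_v$ from below. By Observation~\ref{obs}, $F\not\to H^-$, so $\lambda(H^-,x)\le\pi(F)$. If a $(k-1)$-set $e$ has degree less than $s$, then the edges containing it contribute at most $k!\,s\,x_vx_e$ to $\lambda(H,x)$. The sum of $x_e$ over all $(k-1)$-sets is at most $1/(k-1)!$, so
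\begin{equation}\label{eq:heavy}
\lambda(H)\le\lambda(H^-,x)+ks\,x_v\le\pi(F)+ks\,x_v .
\end{equation}

Now split $v$ into $k$ copies $v_1,\dots,v_k$ of weight $x_v/k$, replacing each edge through $v$ by its $k$ copies. This preserves the value of $\lambda(H,x)$. Then add the edge $f=\{v_1,\dots,v_k\}$ and call the result $J$, so that
\[
\lambda(J)\ge\lambda(H)+k!\,(x_v/k)^k .
\]
As $k\ge3$, any $(k-1)$-subset of $f$ contains two copies of $v$, and so has degree $1<s$ in $J$. Thus $f$ is not an edge of $J^-$, and merging the copies of $v$ shows that $J^-\to H$. It follows that $F^+\not\to J^-$, whence $F^{++}\not\to J$ by Observation~\ref{obs}. Therefore
\begin{equation}\label{eq:gain}
\pi(F^{++})\ge\lambda(H)+k!\,(x_v/k)^k .
\end{equation}

By Lemma~\ref{lem:lag}, we may take $\lambda(H)$ arbitrarily close to $\pi(F^+)$. In the limit, \eqref{eq:heavy} and~\eqref{eq:gain} give
\[
\pi(F^{++})\ge\pi(F^+)+k!\left(\frac{\pi(F^+)-\pi(F)}{k^2s}\right)^{k}>\pi(F^+).\qedhere
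\]
\end{proof}

Let $F_1$ be a single edge, let $F_{i+1}=F_i^+$ for $i\ge1$, and put $m=s+k-2\ge k$.

In $K_m$, all $(k-1)$-sets have degree $s-1$, so $K_m^-$ has no edges. Observation~\ref{obs} gives $F_2\not\to K_m$, and hence
\[
\pi(F_2)\ge c_m>0=\pi(F_1).
\]
By Lemma~\ref{lem:step}, the sequence $\pi(F_i)$ is strictly increasing. Call its limit $\alpha_s$.

In $K_{m+1}$, all $(k-1)$-sets have degree $s$, so $K_{m+1}^-=K_{m+1}$. Since $K_{m+1}$ covers pairs, Observation~\ref{obs} and induction give $F_i\to K_{m+1}$ for all $i$. A $k$-graph not containing $K_{m+1}$ has a non-edge in every set of $m+1$ vertices, so averaging yields
\[
c_m<\alpha_s\le\pi(K_{m+1})\le1-\binom{m+1}{k}^{-1}<1 .
\]
As $c_m\to1$ when $s\to\infty$, the numbers $\alpha_s$ take infinitely many values in $[0,1)$. This proves Part~I, and with it Theorem~\ref{thm:main}.

\subsection{Part II}\label{sec:II}

Write $\alpha=\alpha_s$. We use only that $\alpha=\sup_i\pi(F_i)<1$. Let $t$ be large enough that $c_t>\alpha$, and list as $H_1,\dots,H_r$ all $k$-graphs on $[t]=\{1,\dots,t\}$ with Lagrangian greater than $\alpha$. The list is non-empty, as it includes $K_t$. Let $G_t$ be their \emph{categorical product}: its vertex set is $[t]^r$, and a $k$-set is an edge when, for every $j$, its projection to the $j$th coordinate is an edge of $H_j$. We claim that
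\begin{equation}\label{eq:product}
\alpha\le\pi(G_t)\le\alpha/c_t .
\end{equation}

For all $i$ and $j$ we have $\lambda(H_j)>\pi(F_i)$, so there is a homomorphism $F_i\to H_j$. Using these as coordinates gives $F_i\to G_t$. Hence $\pi(F_i)\le\pi(G_t)$ for all $i$, which is the lower bound.

For the upper bound, suppose that $G_t\not\to H$. Sample vertices $u_1,\dots,u_t$ independently from an optimal weighting of $H$. Let $R$ be the $k$-graph on $[t]$ in which a $k$-set $f$ is an edge when $\{u_a:a\in f\}\in E(H)$. Then $R\to H$, so $G_t\not\to R$. As $G_t$ projects onto each $H_j$, the $k$-graph $R$ is not on our list, and so
\[
\frac{k!}{t^k}\,|E(R)|\le\lambda(R)\le\alpha .
\]
Each $k$-set is an edge of $R$ with probability $\lambda(H)$, so taking expectations gives $c_t\lambda(H)\le\alpha$. Lemma~\ref{lem:lag} now yields~\eqref{eq:product}. Since $c_t\to1$, the $k$-graphs $G_t$, suitably reindexed, satisfy Part~II.

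Finally, let $\mathcal G$ be the family of all these $G_t$. By~\eqref{eq:product}, $\pi(\mathcal G)\le\alpha$. If $F_i\not\to H$, then no blow-up of $H$ contains a member of $\mathcal G$, because $F_i\to G_t$ for every $t$. So $\pi(\mathcal G)\ge\lambda(H)$ for all such $H$. Thus $\pi(\mathcal G)\ge\pi(F_i)$ for all $i$, and $\pi(\mathcal G)=\alpha$. \qed

\section{Concluding remarks}

The assumption $k\ge3$ enters only once, when we show that the planted edge $f$ disappears on passing from $J$ to $J^-$. For $k=2$ it need not, in keeping with the fact that $\Pi^{(2)}$ has no accumulation point below $1$. Like the argument in~\cite{CS2}, ours gives a subset of $\Pi^{(k)}$ of order type $\omega^2$ without determining the accumulation points themselves.

The argument in Section~\ref{sec:II} applies to every $\alpha<1$ that is a limit of elements of $\Pi^{(k)}$ from below. Any such $\alpha$ therefore either belongs to $\Pi^{(k)}$ or is also the limit of a strictly decreasing sequence in $\Pi^{(k)}$. Conlon and Sch\"ulke~\cite{CS2} raise the problem of showing that $\Pi^{(k)}$ is not well-ordered. To do so, it would suffice to find one accumulation point in $[0,1)$ that is not the Tur\'an density of a single $k$-graph.

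\begin{thebibliography}{99}

\bibitem{ADLY} J.~Ai, L.~Ding, H.~Liu and H.~Yang, \emph{Tree suspensions and transfer functions for single degree Tur\'an spectra}, arXiv:2607.06518 (2026).

\bibitem{CS1} D.~Conlon and B.~Sch\"ulke, \emph{Hypergraphs accumulate}, Int. Math. Res. Not. IMRN (2025), arXiv:2405.08239.

\bibitem{CS2} D.~Conlon and B.~Sch\"ulke, \emph{Hypergraphs accumulate infinitely often}, arXiv:2506.03080 (2025).

\bibitem{ESi} P.~Erd\H{o}s and M.~Simonovits, \emph{A limit theorem in graph theory}, Studia Sci. Math. Hungar. \textbf{1} (1966), 51--57.

\bibitem{ESt} P.~Erd\H{o}s and A.~H.~Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{FR} P.~Frankl and V.~R\"odl, \emph{Hypergraphs do not jump}, Combinatorica \textbf{4} (1984), 149--159.

\bibitem{KNS} G.~Katona, T.~Nemetz and M.~Simonovits, \emph{On a problem of Tur\'an in the theory of graphs}, Mat. Lapok \textbf{15} (1964), 228--238.

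\bibitem{K} P.~Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in Combinatorics 2011, London Math. Soc. Lecture Note Ser. 392, Cambridge Univ. Press, 2011, 83--140.

\bibitem{LP} X.~Liu and O.~Pikhurko, \emph{Intervals of hypergraph Tur\'an densities}, arXiv:2605.25914 (2026).

\bibitem{M} D.~Mubayi, \emph{A hypergraph extension of Tur\'an's theorem}, J. Combin. Theory Ser. B \textbf{96} (2006), 122--134.

\bibitem{P} O.~Pikhurko, \emph{On possible Tur\'an densities}, Israel J. Math. \textbf{201} (2014), 415--454.

\bibitem{S} A.~F.~Sidorenko, \emph{Asymptotic solution for a new class of forbidden $r$-graphs}, Combinatorica \textbf{9} (1989), 207--215.

\bibitem{XY} Y.~Xiao and H.~Yang, \emph{Prescribed number fields in single degree Tur\'an spectra}, arXiv:2611.41011 (2026).

\end{thebibliography}

\end{document}
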